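# Sharp sub-Gaussian bounds for the averaged heat kernel of the uniform spanning tree in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove matching upper and lower off-diagonal bounds for the averaged heat kernel of the uniform spanning tree of $\mathbb Z^2$ and of $\mathbb Z^3$. In two dimensions this proves a conjecture of Barlow, Croydon and Kumagai. The same method gives the optimal exponents in both tails of the length of loop-erased random walk, and up-to-constants tails for the past of the origin.

## 1. Introduction

Let $d\in\{2,3\}$ and let $\mathcal U$ be the uniform spanning tree (UST) of $\mathbb Z^d$ [P], with law $\mathbf P$. Let $\mu(y)$ be the degree of $y$ in $\mathcal U$. Given $\mathcal U$, let $P_y$ be the law of simple random walk $X$ on $\mathcal U$ started at $y$. Put
$$p_n(y,z)=P_y(X_n=z)/\mu(z),\qquad \tilde p_n=(p_n+p_{n+1})/2 .$$

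Let $M_R$ be the length of the loop-erasure of simple random walk on $\mathbb Z^d$, run from $0$ until it leaves the Euclidean ball of radius $R$. Its mean is of order $R^\beta$, where $\beta=5/4$ for $d=2$ [K, La] and $\beta\in(1,5/3]$ for $d=3$ [S, LS1]. We write $|x|$ for the $\ell^\infty$ norm and set
$$D=d+\beta,\qquad \Phi(x,n)=\big(|x|^D/n\big)^{1/(D-1)}.$$

**Theorem 1.** *There are $c,C\in(0,\infty)$ such that for all $x\in\mathbb Z^d$ and $n\ge\max(1,\|x\|_1)$,*
$$c\,n^{-d/D}e^{-C\Phi(x,n)}\ \le\ \mathbf E\,\tilde p_n(0,x)\ \le\ C\,n^{-d/D}e^{-c\Phi(x,n)}.$$

For $d=2$, both bounds have the form $n^{-8/13}\exp\{-c(|x|^{13/4}/n)^{4/9}\}$.

**Previous results.** For $d=2$, Barlow and Masson [BM2] proved the case $x=0$. Barlow, Croydon and Kumagai [BCK, Theorem 1.4] proved the lower bound, and an upper bound with an unspecified positive power in place of $4/9$. They conjectured that $4/9$ is correct [BCK, Remark 1.5]; in their notation the conjecture is $\theta_2=32/45$. Motivated by it, Croydon, Shiraishi and Watanabe [CSW] proved an analogue for the walk on a single loop-erased path in dimensions $d\ge5$. For $d=3$, on-diagonal estimates were obtained in [ACHS, SW].

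The upper bound for $d=2$ in Theorem 1 proves the conjecture. To our knowledge, both off-diagonal bounds for $d=3$ are also new.

The proof has two further consequences.

**Theorem 2.** *There are $c,C\in(0,\infty)$ such that*
$$e^{-C\lambda^{1/(\beta-1)}}\le \mathbf P(M_R\le R^\beta/\lambda)\le Ce^{-c\lambda^{1/(\beta-1)}}\qquad(1\le\lambda\le cR^{\beta-1}),$$
$$e^{-C\lambda^{d/(d-\beta)}}\le \mathbf P(M_R\ge \lambda R^\beta)\le Ce^{-c\lambda^{d/(d-\beta)}}\qquad(1\le\lambda\le cR^{d-\beta}).$$

The planar lower-tail exponent $4$ is due to [BCK]. For $d=3$, the previous lower-tail bound was $C\exp(-c\lambda^{1/\beta-\varepsilon})$ [S]. The previous upper-tail bound was $Ce^{-c\lambda}$ in both dimensions [BM1, S]; in the plane, Theorem 2 replaces $\lambda$ by $\lambda^{8/3}$. Related tail questions for the Minkowski content of SLE are studied in [Mi].

The *past* $\mathfrak P$ of the origin is the set of vertices whose path to infinity in $\mathcal U$ passes through $0$. Let $\rho$ be the graph metric of $\mathcal U$.

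**Theorem 3.** *For $R\ge1$, each of*
$$\mathbf P(\operatorname{diam}_\infty\mathfrak P\ge R),\qquad \mathbf P(\operatorname{diam}_\rho\mathfrak P\ge R^\beta),\qquad \mathbf P(|\mathfrak P|\ge R^d)$$
*is bounded above and below by constant multiples of $R^{\beta-d}$.*

This removes the subpolynomial errors from Theorems 1.1–1.3 of Li, Liu and Shiraishi [LLS].

**Method.** We build on the strategy that Li and Shiraishi [LS2] used to find the Hölder exponent of three-dimensional loop-erased walk. They pass from tail bounds at one point to control of all path segments by working inside the UST. They then force the path through a tube of $N$ cubes of side $r$, where its length is of order $Nr^\beta$ instead of $(Nr)^\beta$. An exponential moment bound shows that the tube event is more likely than the failure of this length estimate.

Their tube event has probability at least $e^{-CN^2}$, which [SW] improves to $e^{-CN\log N}$. Theorem 1 needs the exact order $e^{-CN}$, together with control of the branches attached to the path. We get this by expressing every irregularity through *monotone local* functions of the tree. Negative association then replaces the independence that [LS2] obtains from cut points. The result is Proposition 7, which drives all three theorems.

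## 2. Notation and known inputs

Write $Q(y,R)=\{z\in\mathbb Z^d:|z-y|\le R\}$, $Q(R)=Q(0,R)$ and $B(y,t)=\{z:\rho(y,z)\le t\}$. Let $\gamma(y,z)$ be the simple path in $\mathcal U$ from $y$ to $z$. The length of a path is its number of edges. Constants $c,C$ may change from line to line.

We use two quantitative estimates. There are $a,c,C>0$ such that for all $t,R,\lambda>0$,
$$\mathbf P\big(|B(0,t)|\le\lambda^{-1}t^{d/\beta}\big)\le Ce^{-c\lambda^a},\tag{V}$$
$$\mathbf P\big(B(0,\lambda^{-1}R^\beta)\not\subset Q(R)\big)\le Ce^{-c\lambda^a}.\tag{E}$$
For $d=2$ these are [BM2, Theorems 1.2 and 1.1(a)], combined with [La]. For $d=3$ they are [ACHS, Theorem 5.1 and Proposition 6.1]. They are trivial if a parameter is less than $1$.

The tree $\mathcal U$ is one-ended and its law is translation invariant [P, BLPS]. We use Wilson's algorithm [W], Kirchhoff's formula for edge probabilities, and the following two facts [FM; Ly, Section 6]. Both pass from finite graphs to $\mathbb Z^d$ by weak limits.

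**Negative association.** Suppose $F_1,\dots,F_k\ge0$ depend on disjoint finite sets of edges, and are all increasing or all decreasing. Then $\mathbf E\prod F_i\le\prod\mathbf EF_i$.

**Domination.** For finite $\Lambda\subset\mathbb Z^d$, identify $\Lambda^c$ to one vertex and take a UST of the resulting graph. Let $\mathcal U^\Lambda$ consist of its edges with both ends in $\Lambda$. There is a coupling with $\mathcal U^\Lambda\subset\mathcal U$.

We also use standard estimates for random walk and harmonic functions on $\mathbb Z^d$; see [LL].

## 3. Coarse graining

For $\varepsilon,\eta\in(0,1)$ and an integer $r$, put $s=s(r)=\lfloor\varepsilon r^\beta\rfloor$. We always take $r\ge r_0$, where $r_0$ is large enough that $s\ge\varepsilon r^\beta/2\ge1$. Call a vertex $y$ *regular* if
$$|B(y,s)|\ge\eta r^d\qquad\text{and}\qquad B(y,3s)\subset Q(y,r-1).$$

**Lemma 4.** *For every $\delta>0$ there are $\varepsilon,\eta,r_0$ such that for all $r\ge r_0$, with probability at least $1-\delta$, every vertex of $Q(2r)$ is regular.*

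*Proof.* Constants in this proof do not depend on $\varepsilon$. Let $Z=\{z:B(z,s)\cap Q(2r)\ne\emptyset\}$. If $z\in Z$ and $|z|\ge4r$, then $B(z,r^\beta)\not\subset Q(z,|z|/3)$. So (E) gives $\sum_z\mathbf P(z\in Z)^{1/2}\le Cr^d$. For an event $F_0$ with translates $F_z$, Cauchy–Schwarz and Markov's inequality now give
$$\mathbf P\big(\#\{z\in Z:F_z\text{ occurs}\}\ge V\big)\le Cr^dV^{-1}\mathbf P(F_0)^{1/2}.\tag{1}$$

Put $\alpha=d/\beta$, $s_k=2^{-k}s$ and $V_k=\varepsilon2^{-k}s_k^\alpha$. Call $y$ *$k$-light* if $|B(y,s_k)|<V_k$. For large $k$, no vertex is $k$-light.

Suppose $y\in Q(2r)$ is $0$-light, and take the largest $k$ for which it is $k$-light. Then $B(y,s_{k+1})$ has at least $V_{k+1}$ vertices. Each such vertex $z$ lies in $Z$ and satisfies
$$|B(z,s_{k+1})|\le|B(y,s_k)|<2^{\alpha-k}\varepsilon\, s_{k+1}^\alpha .$$
By (1) and (V), the probability that $Q(2r)$ contains a $0$-light vertex is at most
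$$C\sum_{k\ge0}(2^k/\varepsilon)^{1+\alpha}\exp\{-c(2^k/\varepsilon)^a\}.$$

Set $\eta=\varepsilon(\varepsilon/2)^\alpha$, so that $V_0\ge\eta r^d$. Suppose $y\in Q(2r)$ is not $0$-light, but $B(y,3s)\not\subset Q(y,r-1)$. Then every $z\in B(y,s)$ satisfies $B(z,4s)\not\subset Q(z,r/3)$. By (1) and (E), such a $y$ exists with probability at most $C\eta^{-1}\exp(-c\varepsilon^{-a})$.

Both bounds tend to $0$ as $\varepsilon\to0$. ∎

From now on, $\varepsilon,\eta,r_0$ are determined by $\delta$ through Lemma 4.

For $v\in\mathbb Z^d$, define a *cell* and its enlargement by
$$\square_v=rv+\{0,\dots,r-1\}^d,\qquad \square_v^+=rv+\{-r,\dots,2r-1\}^d.$$
The *colour* of $\square_v$ is $v$ modulo $3$. There are $3^d$ colours, and distinct cells of the same colour have disjoint enlargements.

Call $z$ an *$r$-trunk vertex* if $\mathcal U$ contains two simple paths from $z$, sharing only $z$, each of which has length at least $s(r)$ or reaches $\ell^\infty$-distance $r$ from $z$. This event is increasing. By truncating the paths, we see that it depends only on edges in $Q(z,r)$. If $R\ge r$, every $R$-trunk vertex is an $r$-trunk vertex.

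Let $Y_r(v)$ count the $r$-trunk vertices in $\square_v$, and let $Y_r=Y_r(0)$. Apply Hölder's inequality over the colours and negative association within each colour. For finite $I\subset\mathbb Z^d$ and $u\ge0$, this gives
$$\mathbf E\exp\Big(u\sum_{v\in I}Y_r(v)\Big)\le\big(\mathbf Ee^{3^duY_r}\big)^{|I|}.\tag{2}$$

**Lemma 5.** *There is $\delta_0=\delta_0(d)>0$ such that for each $\delta\le\delta_0$ there is $\theta>0$ with*
$$\mathbf E\exp(\theta Y_r/r^\beta)\le2\qquad\text{for all }r\ge r_0.$$

*Proof.* We first show that
$$\mathbf P(Y_r>K_0r^\beta)\le\delta,\qquad K_0=3\cdot7^d/\eta.\tag{3}$$
Suppose every vertex of $Q(2r)$ is regular, and root $\mathcal U$ at $0$. For a trunk vertex $z\in\square_0$, both defining paths have length at least $s$. At least one of them leads away from the root. Hence $z$ has a descendant $z'\in Q(2r)$ at distance $s$.

The ball $B(z',s)$ lies in $Q(3r)$ and has at least $\eta r^d$ vertices. It consists of descendants of $z$ that are between $0$ and $2s$ generations below $z$. These balls are therefore disjoint for distinct $z$ whose depths agree modulo $2s+1$. It follows that $Y_r\le(2s+1)|Q(3r)|/(\eta r^d)\le K_0r^\beta$, which proves (3).

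Next we use induction on the scale. Put $M=2\cdot3^d$ and $J=(2M)^d$. Define $b>0$ by $(1+2b)^J=2$, and let $\delta_0=b^2/2$. Choose $\theta$ so small that $e^{\theta K_0}\le1+b$ and the claim holds for $r_0\le r<Mr_0$. This is possible because $Y_r\le r^d$.

Let $R\ge Mr_0$, assume the claim at smaller scales, and put $r=\lfloor R/M\rfloor$. By (3) and Cauchy–Schwarz,
$$\mathbf E\exp\big(\theta Y_r/(2r^\beta)\big)\le e^{\theta K_0}+\sqrt{2\delta}\le1+2b.$$
The origin's cell at scale $R$ is covered by $J$ cells at scale $r$. So $Y_R$ is at most a sum of $J$ of the variables $Y_r(v)$. Since $3^d/R^\beta\le1/(2r^\beta)$, inequality (2) gives $\mathbf E\exp(\theta Y_R/R^\beta)\le(1+2b)^J=2$. ∎

A cell is *good* if all its vertices are regular. An *animal* is a finite set of cells whose index set is nearest-neighbour connected and contains $0$.

**Lemma 6.** *For a fixed set of $m$ cells, the probability that more than half of them are not good is at most $2^{m+1}\delta^{m/(4\cdot3^d)}$.*

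*Proof.* Consider the following two events, using only paths of $\mathcal U$ inside $\square_v^+$.

- The cell $\square_v$ is *fast* if a path of length at most $3s$ joins some $y\in\square_v$ to a vertex at $\ell^\infty$-distance $r$ from $y$.
- It is *thin* if some $y\in\square_v$ is joined to fewer than $\eta r^d$ vertices by paths of length at most $s$.

A cell fails to be good exactly when it is fast or thin. Each event therefore has probability at most $\delta$. The first is increasing and the second is decreasing.

If more than $m/2$ cells are not good, then at least $m/(4\cdot3^d)$ cells of one colour are all fast or all thin. Apply negative association, and sum over the possible subsets and the two types. ∎

For real $N\ge1$, let $\mathcal G(r,N)$ be the event that **every** animal with $m\ge N$ cells has both of the following properties:

1. At least half of its cells are good.
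2. Its cells contain at most $Kmr^\beta$ trunk vertices in total.

**Proposition 7.** *For every $A\ge1$, one can choose $\delta\le\delta_0$ and $K$ so that*
$$\mathbf P(\mathcal G(r,N))\ge1-e^{-AN}\qquad(r\ge r_0,\ N\ge1).$$
*On $\mathcal G(r,N)$, let $\gamma$ be any finite simple path of $\mathcal U$ from $0$ that meets exactly $m\ge N$ cells. Then:*

*(a) $\gamma$ contains at least $m/(2\cdot3^d)$ regular vertices $y_i$ whose balls $B(y_i,s)$ are pairwise disjoint;*

*(b) $\big(m/(2\cdot3^d)-1\big)s\le\operatorname{len}(\gamma)\le(K+2)mr^\beta$.*

*Proof.* There are at most $(2d)^{2m}$ animals of size $m$, as one sees by traversing a spanning tree of the animal. By Lemma 6, (2) and Lemma 5, a given animal violates one of the two properties with probability at most
$$2^{m+1}\delta^{m/(4\cdot3^d)}+2^m\exp(-3^{-d}\theta Km).$$
Choose $\delta$ small, and then $K$ large, so that $(2d)^{2m}$ times this bound is at most $2^{-m}e^{-Am}$ for all $m\ge1$. Summing over $m\ge N$ proves the probability estimate.

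The cells met by $\gamma$ form an animal. At least $m/(2\cdot3^d)$ of them are good and have the same colour. Choose one vertex $y_i$ of $\gamma$ in each. The balls $B(y_i,s)$ lie in disjoint enlargements, which proves (a) and the lower bound in (b).

All vertices of $\gamma$, except possibly the first $s$ and the last $s$, are trunk vertices. This gives the upper bound in (b). ∎

In each application we fix $A$ first, and later constants may depend on it. Note that $\gamma(0,x)$ always meets at least $\max(1,|x|/r)$ cells.

## 4. The upper bound in Theorem 1

Let $P$ be the transition operator of $X$. It is a self-adjoint contraction of $\ell^2(\mu)$, whose norm we denote by $\|\cdot\|$. Write
$$\mathcal E(f)=\langle f,(I-P)f\rangle=\sum_{\{y,w\}\in\mathcal U}(f(y)-f(w))^2.$$
By the spectral theorem, $p_{2k}(y,y)$ is nonincreasing in $k$.

Let $T_z=\inf\{k\ge0:X_k=z\}$, and for $\omega>0$ put
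$$u_\omega(y,z)=E_y\big[(1+\omega)^{-T_z}\big].$$
The function $u=u_\omega(\cdot,z)$ takes values in $(0,1]$, equals $1$ at $z$, and satisfies
$$\sum_{w:\{y,w\}\in\mathcal U}(u(w)-u(y))=\omega\mu(y)u(y)\qquad(y\ne z).\tag{4}$$

### 4.1 Hitting times

**Lemma 8.** *Suppose $\rho(y,z)\ge2s$, and let $\kappa=\omega s|B(y,s)|$. Then $u_\omega(y,z)\le1-\kappa/(1+3\kappa)$.*

*Proof.* Root the tree at $z$. For $w\ne z$ with parent $\bar w$, put $J(w)=u(\bar w)-u(w)$. This is nonnegative, because the walk from $w$ must visit $\bar w$ to reach $z$. Equation (4) reads
$$J(w)=\omega\mu(w)u(w)+\sum_{w'\text{ child of }w}J(w').$$
So $J$ is nonincreasing away from the root. Also, $J(w)$ is at least $\omega$ times the sum of $u$ over $w$ and its descendants.

Let $w$ be the ancestor of $y$ at distance $s$, and put $b=1-u(w)$. Since $\rho(w,z)\ge s$, we have $b\ge sJ(w)$. Every vertex of $B(y,s)$ lies between $0$ and $2s$ generations below $w$. On this ball, therefore, $u\ge u(w)-2sJ(w)\ge1-3b$. Hence
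$$b\ge sJ(w)\ge\kappa(1-3b).$$
Since $u(y)\le u(w)=1-b$, the claim follows. ∎

**Proposition 9.** *For all $x$ and all $n\ge1$, we have $\mathbf E\,P_0(T_x\le n)\le Ce^{-c\Phi(x,n)}$.*

*Proof.* We may assume $n\ge|x|\ge1$. Take $A=1$ in Proposition 7. For $r_0\le r\le|x|$, put $N=|x|/r$ and $\omega=r^{-D}$.

On $\mathcal G(r,N)$, let $y_1,\dots,y_k$ be the vertices from Proposition 7(a), in their order along $\gamma(0,x)$. They satisfy $\rho(y_i,y_{i+1})\ge2s$ and $\omega s|B(y_i,s)|\ge\varepsilon\eta/2$. To reach $x$, the walk must hit them in order. The strong Markov property and Lemma 8 give
$$u_\omega(0,x)\le\prod_{i<k}u_\omega(y_i,y_{i+1})\le Ce^{-c_1N}$$
for some $c_1\in(0,1)$. Since $P_0(T_x\le n)\le e^{\omega n}u_\omega(0,x)$, we obtain
$$\mathbf E\,P_0(T_x\le n)\le C\exp\big(nr^{-D}-c_1|x|/r\big)+e^{-|x|/r}.$$
After enlarging $C$, this also holds for $r>|x|$.

Choose $r=\max\{r_0,\lceil(2n/(c_1|x|))^{1/(D-1)}\rceil\}$. Then $nr^{-D}\le c_1|x|/(2r)$. Since $n\ge|x|$, we also have $r\le C(n/|x|)^{1/(D-1)}$, and so $|x|/r\ge c\Phi(x,n)$. ∎

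### 4.2 From hitting times to the heat kernel

Define
$$G=\frac1n\sum_{k=0}^{2n}\big(p_k(0,0)+p_k(x,x)\big).$$

**Lemma 10.** *We have $p_n(0,x)\le6G\,P_0(T_x\le2n)^{1/2}$ and $\mathbf EG^2\le Cn^{-2d/D}$.*

*Proof.* Let $\ell=\lfloor n/4\rfloor$. Monotonicity at even times gives $p_{2\ell}(0,0)+p_{2\ell}(x,x)\le4G$. Therefore $\|p_\ell(0,\cdot)\|\,\|p_\ell(x,\cdot)\|\le2G$. For $k\ge n$,
$$p_k(0,x)=\langle P^{k-2\ell}p_\ell(0,\cdot),\,p_\ell(x,\cdot)\rangle .$$
The spectral theorem gives $\|P^j(I-P^2)\|\le2/(j+2)$. Consequently
$$p:=p_n(0,x)\le2G,\qquad|p_{k+2}(0,x)-p_k(0,x)|\le8G/n\quad(k\ge n).$$
Thus $p_{n+2j}(0,x)\ge p/2$ for all integers $0\le j\le np/(16G)$, and these satisfy $j\le n/8$. Summing over $j$ and using the strong Markov property at $T_x$, we get
$$\frac{np^2}{32G}\le\sum_{k\le2n}p_k(0,x)\le P_0(T_x\le2n)\sum_{k\le2n}p_k(x,x)\le nG\,P_0(T_x\le2n).$$
This proves the first claim.

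The second claim follows from a standard resistance argument (compare [BCoK]). Put $\omega=1/n$ and $g=\sum_{k\ge0}(1+\omega)^{-k-1}p_k(0,\cdot)$. Then $(I-P+\omega)g=\mathbf 1_0/\mu(0)$, so
$$\mathcal E(g)+\|g\|^2/n=g(0).$$
For $y\in B(0,t)$, Cauchy–Schwarz along $\gamma(0,y)$ gives $g(0)^2\le2g(y)^2+2t\mathcal E(g)$. Averaging over $y$ yields
$$g(0)\le2n/|B(0,t)|+2t.$$
Take $t=n^{\beta/D}$. Since $\sum_{k\le2n}p_k(0,0)\le e^3g(0)$, we get
$$\frac1n\sum_{k\le2n}p_k(0,0)\le Cn^{-d/D}\Big(1+\frac{t^{d/\beta}}{|B(0,t)|}\Big).$$
By (V), the last factor has bounded second moment. Translation invariance gives the same bound at $x$. ∎

Cauchy–Schwarz, Lemma 10 and Proposition 9 now give
$$\mathbf Ep_n(0,x)\le6(\mathbf EG^2)^{1/2}\big(\mathbf EP_0(T_x\le2n)\big)^{1/2}\le Cn^{-d/D}e^{-c\Phi(x,n)}.$$
Applying this at times $n$ and $n+1$ proves the upper bound in Theorem 1.

## 5. The lower bound in Theorem 1

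### 5.1 Crossing a tube at constant cost per cube

Given $x$ and an integer $r\ge1$, put $N=\max(1,|x|/r)$ and $k=\lceil N\rceil$. Choose lattice points $x_0=0,x_1,\dots,x_k=x$ with $|x_{i+1}-x_i|\le r$. Define the tube
$$\Lambda=\bigcup_{i=0}^kQ(x_i,K_1r).$$

**Lemma 11.** *There are $K_1\ge4$ and $C_0$, depending only on $d$, such that $\mathbf P(\gamma(0,x)\subset\Lambda)\ge e^{-C_0N}$.*

*Proof.* **Step 1: the wired and infinite trees agree near $x$.** Let $e=\{y,w\}$ be a lattice edge in $Q(x,r)$. Let $\Delta$ and $\mathcal D$ be the combinatorial Laplacian and the Dirichlet energy on $\mathbb Z^d$.

Let $\phi$ be a finite-energy solution of $-\Delta\phi=\mathbf 1_y-\mathbf 1_w$. Let $\phi_\Lambda$ solve the same equation in $\Lambda$ and vanish outside $\Lambda$. Kirchhoff's formula says that
$$\mathbf P(e\in\mathcal U)=\phi(y)-\phi(w)=\mathcal D(\phi),$$
and likewise for $\mathcal U^\Lambda$ and $\phi_\Lambda$.

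The function $h=\phi-\phi_\Lambda$ is harmonic in $\Lambda$, so it is $\mathcal D$-orthogonal to $\phi_\Lambda$. Thus
$$\sigma:=\mathbf P(e\in\mathcal U)-\mathbf P(e\in\mathcal U^\Lambda)=h(y)-h(w)=\mathcal D(h).$$
The function $z\mapsto h(z)-h(z+w-y)$ is harmonic in $Q(y,K_1r/2)$. The $\ell^2$ mean value inequality gives $\sigma^2\le C(K_1r)^{-d}\mathcal D(h)$, and hence $\sigma\le C(K_1r)^{-d}$.

Sum over $e$ and fix $K_1$ large. In the coupling $\mathcal U^\Lambda\subset\mathcal U$, the two edge sets then agree in $Q(x,r)$ with probability at least $3/4$.

**Step 2: many nearby vertices connect to $x$.** Let $\pi(y)$ be the probability that $y$ is connected to $x$ in $\mathcal U^\Lambda$, with $\pi=0$ outside $\Lambda$. By (V) and (E), there is $c_0>0$ such that, with probability at least $3/4$, at least $c_0r^d$ vertices are connected to $x$ by paths of $\mathcal U$ inside $Q(x,r)$. By Step 1,
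$$\sum_{y\in Q(x,r)}\pi(y)\ge c_0r^d/2.\tag{5}$$

**Step 3: propagation along the tube.** Run Wilson's algorithm in the wired graph, starting from $x$. Let $\Gamma$ be the set of vertices of the first branch that lie in $\Lambda$. Then $\pi(y)$ is the probability that an independent lattice walk from $y$ hits $\Gamma$ before leaving $\Lambda$. For each fixed $\Gamma$, this hitting probability is superharmonic in $\Lambda$. Hence so is $\pi$.

For $y,z\in Q(x_i,2r)$, a lazy lattice walk goes from $y$ to $z$ in $12r^2$ steps, without leaving $Q(x_i,4r)$, with probability at least $cr^{-d}$. Chain this estimate through the cubes $Q(x_i,r)$. For every $y\in Q(x,r)$, the lazy walk goes from $0$ to $y$ in $12kr^2$ steps, staying in $\Lambda$, with probability at least $c^kr^{-d}$.

Superharmonicity and (5) give $\pi(0)\ge c^kc_0/2$. By domination, $\mathbf P(\gamma(0,x)\subset\Lambda)\ge\pi(0)$. ∎

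### 5.2 A cutoff function around the path

Take $A=C_0+1$ in Proposition 7, let $r\ge r_0$, and write $\gamma=\gamma(0,x)$. The event
$$\mathcal T=\{\gamma\subset\Lambda\}\cap\mathcal G(r,N)$$
satisfies
$$\mathbf P(\mathcal T)\ge e^{-C_0N}-e^{-(C_0+1)N}\ge\tfrac12e^{-C_0N}.\tag{6}$$
In the rest of this subsection we work on $\mathcal T$.

Let $H=\{y:\rho(y,\gamma)\le3s\}$. The cells met by $H$ form an animal with at least $N$ cells. Every regular vertex of $H$ is within $\ell^\infty$-distance $r$ of $\gamma\subset\Lambda$. So this animal has at most $CN$ good cells. At least half its cells are good, so it has at most $CN$ cells in total. Using also Proposition 7(b), we conclude that
$$\mu(H)\le CNr^d,\qquad\#\{\text{trunk vertices in }H\}\le CNr^\beta,\qquad\rho(0,x)\le CNr^\beta.\tag{7}$$

Call $z$ *marked* if $s<\rho(z,\gamma)\le2s$ and $z$ lies on the path to $\gamma$ from some vertex at distance $3s$ from $\gamma$. Every marked vertex is a trunk vertex in $H$. Define
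$$f(y)=1-\frac1s\,\#\{\text{marked vertices on the path from }y\text{ to }\gamma\}.$$
Then $0\le f\le1$, and $f$ is nonincreasing along paths leading away from $\gamma$. It equals $1$ within distance $s$ of $\gamma$ and vanishes outside $H$.

Each marked vertex contributes $s^{-2}$ to $\mathcal E(f)$, through its edge towards $\gamma$. No other edge contributes. By (7) and Proposition 7(a),
$$\mathcal E(f)\le CNr^{-\beta},\qquad\#\{y:f(y)=1\}\ge cNr^d.\tag{8}$$

### 5.3 The walk on the tube event

The next lemma uses the classical logarithmic test function argument of Picone and Moser.

**Lemma 12.** *If $F$ has finite support and equals $1$ on $\gamma(y,z)$, then*
$$u_\omega(y,z)\ge\exp\Big(-\sqrt{\rho(y,z)\,\big(\mathcal E(F)+\omega\|F\|^2\big)}\Big).$$

*Proof.* Let $u=u_\omega(\cdot,z)$. By (4), and because $u$ is maximal at $z$, we have $(I-P+\omega)u\ge0$ everywhere. Take the inner product with $F^2/u$, and use on each edge $\{v,w\}$ the identity
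$$(u_v-u_w)\Big(\frac{F_v^2}{u_v}-\frac{F_w^2}{u_w}\Big)=(F_v-F_w)^2-u_vu_w\Big(\frac{F_v}{u_v}-\frac{F_w}{u_w}\Big)^2.$$
This gives
$$\sum_{\{v,w\}\in\mathcal U}u_vu_w\Big(\frac{F_v}{u_v}-\frac{F_w}{u_w}\Big)^2\le\mathcal E(F)+\omega\|F\|^2.$$
On an edge of $\gamma(y,z)$, the summand is $(u_v-u_w)^2/(u_vu_w)\ge\log^2(u_v/u_w)$. Apply Cauchy–Schwarz along this path, and use $u(z)=1$. ∎

**Lemma 13.** *There are $r_1\ge r_0$ and $C_2\ge1$ with the following property. Suppose $r\ge r_1$ and $C_2Nr^D\le n\le2^DC_2Nr^D$. Then on $\mathcal T$,*
$$\tilde p_n(0,x)\ge e^{-CN}r^{-d}.$$

*Proof.* Put $f_0=\max(2f-1,0)$ and $f_1=\min(2f,1)$. Both vanish outside $H$ and have energy at most $4\mathcal E(f)$.

We first find a vertex at which the walk can wait. By (8), $\mathcal E(f_0)/\|f_0\|^2\le Cr^{-D}$, which is at most $1/2$ if $r_1$ is large. Jensen's inequality for the spectral measure of $f_0$ gives
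$$\frac{\langle f_0,P^{2n}f_0\rangle}{\|f_0\|^2}\ge\Big(1-\frac{\mathcal E(f_0)}{\|f_0\|^2}\Big)^{2n}\ge e^{-Cn/r^D}.$$
Since $p_{2n}(v,w)^2\le p_{2n}(v,v)p_{2n}(w,w)$, the left side is at most $\mu(H)\max\{p_{2n}(y,y):f_0(y)>0\}$. So there is a vertex $y$ with $f(y)>1/2$ and
$$p_{2n}(y,y)\ge\frac{e^{-Cn/r^D}}{CNr^d}.\tag{9}$$

The paths from $0$ to $y$ and from $x$ to $y$ have length at most $\rho(0,x)+3s\le CNr^\beta$. The function $f_1$ equals $1$ on both. With $\omega=r^{-D}$, (7) and (8) give $\mathcal E(f_1)+\omega\|f_1\|^2\le CNr^{-\beta}$. By Lemma 12,
$$u_\omega(0,y),\ u_\omega(x,y)\ge e^{-C_1N},$$
where $C_1$ does not depend on $n$ or $C_2$.

Set $C_2=4(C_1+1)$. Then $(1+\omega)^{-n/2}\le e^{-n\omega/4}\le e^{-(C_1+1)N}$. For $z\in\{0,x\}$, it follows that
$$P_z(T_y\le n/2)\ge u_\omega(z,y)-(1+\omega)^{-n/2}\ge\tfrac12e^{-C_1N}.\tag{10}$$

Let $n'\in\{n,n+1\}$ have the parity of $\|x\|_1$. The strong Markov property and the symmetry of the heat kernel give
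$$p_{n'}(0,x)\ge\sum_{i,j\le n/2}P_0(T_y=i)\,P_x(T_y=j)\,p_{n'-i-j}(y,y).$$
Whenever both hitting probabilities are nonzero, $n'-i-j$ is even and lies in $[0,2n]$. The last factor is then at least $p_{2n}(y,y)$. Now use (9), (10) and $n/r^D\le CN$. ∎

### 5.4 Choice of scale

Let $\psi(r)=\max(r^D,|x|r^{D-1})=Nr^D$. This function is increasing, and $\psi(r+1)\le2^D\psi(r)$.

Suppose first that $n\ge C_2\psi(r_1)$. Take the largest integer $r$ with $C_2\psi(r)\le n$. Lemma 13 and (6) give
$$\mathbf E\tilde p_n(0,x)\ge e^{-CN}r^{-d}\ge e^{-CN}n^{-d/D}.$$
If $N>1$, then $n\le C|x|r^{D-1}$, which gives $N=|x|/r\le C\Phi(x,n)$. So in all cases $N\le C(1+\Phi(x,n))$, and the lower bound follows.

Suppose instead that $n<C_2\psi(r_1)$. Then $n\le C(1+|x|)$, and hence $n\le C(1+\Phi(x,n))$. Fix a lattice path of length $\|x\|_1\le n$ from $0$ to $x$. By Wilson's algorithm rooted at $x$ in large boxes, it belongs to $\mathcal U$ with probability at least $(2d)^{-n}$. On this event, the walk can follow the path and then go back and forth along an edge at $x$. Therefore
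$$\mathbf E\tilde p_n(0,x)\ge e^{-Cn}\ge ce^{-C\Phi(x,n)}.$$
This completes the proof of Theorem 1. ∎

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** By Wilson's algorithm and domination, the loop-erased walk with its last edge removed can be realised as a path $\gamma$ of $\mathcal U$ from $0$. Let $r$ be an integer with $1\le r\le R/(8\cdot3^d)$, and let $m$ be the number of cells met by $\gamma$. We always have $m\ge R/(2r)\ge4\cdot3^d$.

We claim that, with constants depending only on $d$,
$$\mathbf P(m\le CR/r)\ge e^{-CR/r},\qquad\mathbf P\big(m\ge(R/(40r))^d\big)\ge e^{-C(R/r)^d}.\tag{11}$$
For the first bound, require the simple random walk to stay within distance $r$ of a coordinate half-axis until it leaves the ball. This costs a constant factor per cube of side $r$, and the loop-erasure stays in the same tube.

For the second bound we use a winding tube, as in the spiral configurations of [BCK, SW]. Let $j=\lfloor R/(40r)\rfloor$. Take a simple lattice path from $0$ that visits all of $\{0,\dots,j\}^d$, layer by layer in the last coordinate, and then continues in direction $e_d$. Dilate it by $10r$, and consider the tube of $\ell^\infty$-radius $r$ around the resulting polygonal line.

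The walk follows this tube until it leaves the ball with probability at least $e^{-C(R/r)^d}$. Any path in the tube from $0$ to the boundary of the ball meets every cube $Q(10rw,r)$ with $w\in\{0,\dots,j\}^d$. No cell meets two of these cubes. This proves (11).

Choose $A$ in Proposition 7 large compared with the constants in (11), and assume $r\ge r_0$. On $\mathcal G(r,N)\cap\{m\ge N\}$, Proposition 7(b) gives $cmr^\beta\le M_R\le Cmr^\beta$.

Take $N=R/(2r)$. We obtain the first inequality below directly, and the second by subtracting $e^{-AN}$ from the first bound in (11):
$$\mathbf P(M_R<cRr^{\beta-1})\le e^{-R/(2r)},\qquad\mathbf P(M_R\le CRr^{\beta-1})\ge e^{-CR/r}.\tag{12}$$
We also have
$$\mathbf P(M_R>CR^dr^{\beta-d})\le e^{-(R/r)^d},\qquad\mathbf P(M_R\ge cR^dr^{\beta-d})\ge e^{-C(R/r)^d}.\tag{13}$$
For the first inequality in (13), apply the trunk bound in $\mathcal G(r,(R/r)^d)$ to the animal of all cells meeting $Q(R)$. All but at most $2s$ vertices of $\gamma$ are trunk vertices in this animal. For the second, take $N=(R/(40r))^d$ and subtract $e^{-AN}$ from the second bound in (11).

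Finally, choose $r=\lfloor bR\lambda^{-1/(\beta-1)}\rfloor$ in (12) and $r=\lfloor bR\lambda^{-1/(d-\beta)}\rfloor$ in (13). Here $b$ is a large constant for the upper bounds and a small constant for the lower bounds. The stated ranges of $\lambda$ ensure that $r\ge r_0$. For small $b$, the condition $r\le R/(8\cdot3^d)$ always holds. For large $b$, it can fail only for bounded $\lambda$, where the upper bounds are trivial. ∎

**Proof of Theorem 3.** Fix $\delta\le\min(\delta_0,1/2)$. By translation invariance and Lemma 5,
$$\mathbf P(0\text{ is an }r\text{-trunk vertex})=r^{-d}\,\mathbf EY_r\le Cr^{\beta-d}.$$
The path from $0$ to infinity always supplies one of the two paths in the definition of a trunk vertex. So if $0$ is not an $r$-trunk vertex, then $\mathfrak P\subset Q(r)\cap B(0,s)$. Taking $r=\lfloor R/3\rfloor$ proves the three upper bounds for large $R$. They are trivial for bounded $R$.

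For the lower bounds, suppose $0$ is regular, which has probability at least $1/2$. Consider the vertices at distances $s,\dots,2s$ along its path to infinity. They all lie in $Q(r)$, and the past of each contains $B(0,s)$. By translation invariance,
$$\mathbf P\big(|\mathfrak P|\ge\eta r^d,\ \operatorname{diam}_\rho\mathfrak P\ge s\big)\ge\frac{s}{2|Q(r)|}\ge cr^{\beta-d}.$$
On this event we also have $\operatorname{diam}_\infty\mathfrak P\ge\eta^{1/d}r-1$. Take $r=\lceil CR\rceil$ with $C$ large. ∎
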